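\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\ZZ{\mathbb{Z}}
\def\T{\mathbb{T}}
\def\E{\mathbb{E}}
\def\cD{\mathcal{D}}
\def\cL{\mathcal{L}}
\def\cP{\mathcal{P}}
\def\cR{\mathcal{R}}
\def\cS{\mathcal{S}}
\def\m{\mathfrak{M}}
\def\one{\mathbf{1}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\Var}{\mathrm{Var}}
\DeclareMathOperator{\Rad}{Rad}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Avg}{Avg}

\title[Periodic Fourier multipliers via pairs of atoms]{Periodic Fourier multipliers via pairs of atoms, with application to abstract evolution equations}
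\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Kr\'ol and Sarnowski on the maximal regularity and well-posedness of the periodic problem
\[
\partial P\partial u+B\partial u+Au+c\ast u=f
\]
in Banach function spaces and in the Besov and Triebel--Lizorkin scales built on them. We also prove the multiplier theorems behind it. The argument stays on the circle and rests on one estimate for the action of a multiplier on a pair of atoms. This estimate replaces transference, weighted Calder\'on--Zygmund theory and extrapolation with weights. It needs Marcinkiewicz conditions of order two where order three was assumed before.
\end{abstract}

\maketitle

\section{Introduction}

Many regularity questions for linear evolution equations in a Banach space are questions about Fourier multipliers whose symbols are made of resolvents. A model that contains many of the equations treated in this way is
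\begin{equation}\label{AP}
(Pu')'+Bu'+Au+c\ast u=f,\tag{AP}
\end{equation}
with closed operators $A,B,P$ and an operator-valued kernel $c$.

Since the work of Amann \cite{Am97} and Weis \cite{We01}, the subject has developed both on the line and on the circle. On the line, weighted inequalities lead from $L^p$ to more general function spaces; see \cite{ChFi14,FHL20,Kr22} and, for recent multiplier theorems of this kind, \cite{DLV26}. On the circle, the basic results for Lebesgue and Besov spaces are due to Arendt and Bu \cite{ArBu02,ArBu04}; see \cite{KeLi04} for equations with memory. Kr\'ol and Sarnowski \cite{KS23} extended the periodic theory to Banach function spaces $\Phi$, assuming only that the Hardy--Littlewood operator $M$ is bounded on $\Phi$ and, where needed, on $\Phi'$. Their main theorem on \eqref{AP} is \cite[Theorem 6.5]{KS23}, and it rests on the multiplier theorems \cite[Theorems 5.3 and 5.5]{KS23}.

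The proof in \cite{KS23} passes through the real line. The symbol is interpolated smoothly, and an operator-valued Jodeit theorem keeps it an $L^p$-multiplier. Weighted bounds are taken from Calder\'on--Zygmund theory or from \cite{FHL20}. A weighted de Leeuw theorem brings them back to the circle, where Rubio de Francia's extrapolation is applied.

Our aim is to prove the same three theorems without any of these steps; see Theorems \ref{besov}, \ref{function} and \ref{main}. We show directly that an $L^p$-multiplier $T$ satisfying the second order Marcinkiewicz condition obeys
\begin{equation}\label{key}
\Big|\int_\T\langle Tf,g\rangle\Big|\lesssim\int_\T M^2f\,M^2g,\qquad M^2:=M\circ M .
\end{equation}
Boundedness on $\Phi$ is then H\"older's inequality. To prove \eqref{key}, we expand both $f$ and $g$ into atoms and, for each pair of atoms, use the cancellation of the shorter one. The remaining multiplier results need only the kernel bounds of Section \ref{sec mult} and \eqref{key} for four explicit symbols. Apart from textbook real analysis and the contraction principle, the proofs of the three theorems quote one result: Bourgain's unweighted theorem on scalar multipliers in UMD spaces. They also give slightly more than \cite{KS23}. Order three becomes order two, and under the second order condition the Triebel--Lizorkin index may be $1$ or $\infty$.

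Other routes from kernel estimates to $\Phi$ are known. One combines the weak type $(1,1)$ inequality, sharp maximal functions and a duality inequality of Lerner; see \cite{Le10,Ru14}. Another is sparse domination, available for operator-valued kernels on spaces of homogeneous type \cite{Lo21}. Closest to our argument are \cite{CCDO17,BC25}, where sparse bounds are obtained by iterating Calder\'on--Zygmund decompositions of both entries of the bilinear form. These methods give sharper estimates than \eqref{key}. The second iterate of $M$ is harmless here, and allowing it lets us do without a recursion, sparse families, or an endpoint estimate for $T$. The individual ingredients are classical. The atomic decomposition goes back to Coifman \cite{Co74}. Averaging modulated Riesz projections is the usual way to prove Marcinkiewicz type theorems \cite{Bo86,CPSW00,ArBu02}, also with weights \cite{Ku80,FHL20}.

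Sections \ref{sec aux} and \ref{sec mult} contain the preliminaries, Section \ref{sec key} proves \eqref{key}, and Section \ref{sec bdd} the multiplier theorems. The main theorem is proved in Section \ref{sec app}. Section \ref{sec char} derives the resolvent characterizations from it.

\section{Auxiliary results}\label{sec aux}

\subsection{Function spaces}
Let $\T=\R/2\pi\ZZ$ carry Lebesgue measure, let $|t|$ be the distance from $t\in\T$ to $0$, and put $e_k(t)=e^{ikt}$. The letters $X,Y,Z,W$ denote complex Banach spaces. We identify a distribution $f\in\cD'(X)$ on $\T$ with its polynomially bounded sequence of Fourier coefficients, and write $\cP(X)$ for the trigonometric polynomials. A polynomially bounded symbol $m:\ZZ\to\cL(X,Y)$ acts on $\cD'(X)$ by
\[
m(\Delta)f=\sum_k e_k\otimes m(k)\hat f(k).
\]
Differences are written $\delta m(k)=m(k+1)-m(k)$.

A Banach function space $\Phi\ne\{0\}$ is a Banach ideal of measurable functions on $\T$ with the Fatou property, and $\Phi'$ is its associate space. By the Lorentz--Luxemburg theorem \cite[Chapter 1]{BeSh88} and monotone convergence,
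\begin{equation}\label{LL}
\|f\|_\Phi=\sup\Big\{\int_\T|f|h:\ 0\le h\in L^\infty,\ \|h\|_{\Phi'}\le1\Big\}.
\end{equation}
The space $\Phi(X)$ consists of the strongly measurable $f$ with $|f|_X\in\Phi$.

Let $Mf(t)$ be the supremum of the means of $|f|_X$ over all arcs containing $t$, the circle itself included. This is pointwise comparable to the centred operator of \cite{KS23}. We write $\Phi\in\cL_M$ if $M$ is bounded on $\Phi$. In that case $L^\infty\hookrightarrow\Phi\hookrightarrow L^1$, because $2\pi Mf\ge\|f\|_1$. We call $\Phi$ \emph{admissible} if $\Phi,\Phi'\in\cL_M$. The spaces $L^p$, $1<p<\infty$, are admissible.

Fix $\psi\in C^\infty(\R)$ with $\psi=1$ on $[-1,1]$ and $\supp\psi\subset[-2,2]$. Put $\psi_{-1}=0$, $\psi_0=\psi$, $\psi_j=\psi(2^{-j}\cdot)-\psi(2^{1-j}\cdot)$ for $j\ge1$, and $\chi_j=\psi_{j-1}+\psi_j+\psi_{j+1}$. Then $\chi_j=1$ on $\supp\psi_j$. Each $\eta\in\{\psi_j,\chi_j\}$ is supported in $[-2^{j+2},2^{j+2}]$, and for $l=0,1,2$,
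\begin{equation}\label{cutoff}
|\delta^l\eta(k)|\lesssim2^{-jl},\qquad \delta^l\eta(k)=0\ \text{ unless }\ 1+|k|\simeq2^j.
\end{equation}
For $s\in\R$ and $q\in[1,\infty]$, the spaces $B^{s,q}_\Phi(X)$ and $F^{s,q}_\Phi(X)$ consist of the $f\in\cD'(X)$ for which $(2^{sj}\psi_j(\Delta)f)_{j\ge0}$ has finite norm in $\ell^q(\Phi(X))$ and in $\Phi(\ell^q(X))$, respectively. Three classes of spaces occur below:
\begin{align*}
\cS_0&=\{\Phi:\ \Phi\text{ admissible}\},\\
\cS_1&=\{B^{s,q}_\Psi,\ F^{s,q}_\Phi:\ s\in\R,\ q\in[1,\infty],\ \Psi\in\cL_M,\ \Phi\text{ admissible}\},\\
\cS_2&=\{B^{s,q}_\Phi,\ F^{s,r}_\Phi:\ s\in\R,\ q\in[1,\infty],\ r\in(1,\infty),\ \Phi\text{ admissible}\}.
\end{align*}
A symbol $m$ is an \emph{$\E$-multiplier} if $m(\Delta)$ is bounded from $\E(X)$ to $\E(Y)$.

\subsection{Preliminary results on the maximal operator}
For $0<\ell\le2\pi$ let
\[
\kappa_\ell(t)=\ell^{1/2}(\ell+|t|)^{-3/2}.
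\]
Splitting $\T$ into $\{|t|\le\ell\}$ and the sets $\{2^n\ell<|t|\le2^{n+1}\ell\}$ gives, uniformly in $\ell$,
\begin{equation}\label{kappa}
\kappa_\ell\ast|f|_X\lesssim Mf,\qquad\|\kappa_\ell\|_1\lesssim1.
\end{equation}
In particular, the Fej\'er means satisfy $|\sigma_nf|_X\lesssim Mf$.

Recall that $|f|_X\le Mf$ a.e. If $\alpha>\inf Mf$, then $\{Mf>\alpha\}$ is a proper open subset of $\T$. Its components are arcs at whose endpoints $Mf\le\alpha$. Hence
\begin{equation}\label{level}
\int_I|f|_X\le\alpha|I|\qquad\text{for each component $I$ of $\{Mf>\alpha\}$}.
\end{equation}

An \emph{atom} on an arc $I$ is a strongly measurable function $u$ with $|u|_X\le\one_I$ and, unless $I=\T$, with $\int u=0$.

\begin{lemma}\label{atoms}
Every $f\in L^\infty(X)$ is a countable sum $\sum_i\alpha_iu_i$, where $\alpha_i\ge0$, $u_i$ is an atom on an arc $I_i$, and $\sum_i\alpha_i\one_{I_i}\le6Mf$.
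\end{lemma}

\begin{proof}
Let $f\ne0$, $\lambda=\inf Mf>0$, $\Omega_0=\T$ and $f_0=0$. For $n\ge1$ let $\Omega_n=\{Mf>2^n\lambda\}$, and obtain $f_n$ by replacing $f$ with its mean on each component of $\Omega_n$. By \eqref{level}, $|f_n|_X\le2^n\lambda$ a.e. Also $f_n=f$ for large $n$, so $f=\sum_n(f_{n+1}-f_n)$.

The $n$-th term vanishes off $\Omega_n$ and is bounded by $3\cdot2^n\lambda$. For $n\ge1$ it has integral zero over each component of $\Omega_n$, since there $f_n$ and $f_{n+1}$ have the same integral as $f$. Thus its restriction to each component is $3\cdot2^n\lambda$ times an atom. Finally, $\sum_n3\cdot2^n\lambda\one_{\Omega_n}\le6Mf$.
\end{proof}

The next lemma lets us work with polynomials, although they need not be dense in $\Phi(X)$. Its first half combines Rubio de Francia's series with Gehring's argument \cite{Ge73}; compare \cite{KMM16,Kr22}.

\begin{lemma}\label{limit}
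Suppose that $\|m(\Delta)f\|_{\Phi(Y)}\le C_\Phi\|f\|_{\Phi(X)}$ for all admissible $\Phi$ and all $f\in\cP(X)$. Then $m$ is a $\Phi$-multiplier for all admissible $\Phi$.
\end{lemma}

\begin{proof}
Let $f\in\Phi(X)$ and $C=2\|M\|_{\Phi\to\Phi}$. Put $w=\sum_{n\ge0}C^{-n}M^n|f|_X\in\Phi$ and $v=Mw$, so that $|f|_X\le v\le Cw$ a.e. By \eqref{level}, the Lipschitz function $D(\alpha)=\int(v-\alpha)_+$ satisfies, for almost all $\alpha>\inf v$,
\[
D(\alpha)\le C\int_{\{v>\alpha\}}w\le C\alpha\,|\{v>\alpha\}|=-C\alpha D'(\alpha).
\]
So $\alpha^{1/C}D(\alpha)$ is eventually nonincreasing, and $\int v^p=p(p-1)\int_0^\infty\alpha^{p-2}D(\alpha)\ud\alpha$ is finite for $1<p<1+1/C$. Thus $f\in L^p(X)$ for such $p$.

Since $L^p$ is admissible and $\cP(X)$ is dense in $L^p(X)$, the distribution $g=m(\Delta)f$ belongs to $L^p(Y)$. A subsequence of $\sigma_ng=m(\Delta)\sigma_nf$ converges to $g$ a.e., and $\|\sigma_ng\|_{\Phi(Y)}\lesssim C_\Phi\|Mf\|_\Phi$. The Fatou property finishes the proof.
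\end{proof}

\section{Fourier multipliers}\label{sec mult}

\subsection{The multiplier conditions}
Let $\Rad_N(X)$ be $X^{N+1}$ with the norm $(\Avg|\sum_{j=0}^N\varepsilon_jx_j|_X^2)^{1/2}$, the average being taken over all signs $\varepsilon_j=\pm1$. Let $\ell^q_N(X)$ be $X^{N+1}$ with the $\ell^q$-norm. A subset of $\cL(X,Y)$ is \emph{$\cR$-bounded} if the diagonal operators with entries in it are uniformly bounded from $\Rad_N(X)$ to $\Rad_N(Y)$. Sums, products and finite unions preserve this property. By Kahane's contraction principle, bounded sets of scalars have it. See \cite[Chapters 6 and 8]{HNVW17}.

We write $m\in\m^\gamma$ if the sequences $k^l\delta^lm(k)$, $0\le l\le\gamma$, are bounded, and $m\in\m^\gamma_\cR$ if they are $\cR$-bounded. We put
\[
[m]_\gamma=\max_{l\le\gamma}\sup_k(1+|k|)^l\|\delta^lm(k)\|.
\]
We write $m\in\Var$ if $m$ is bounded and $\sup_{j\ge0}\sum_{2^j\le|k|<2^{j+1}}\|\delta m(k)\|<\infty$. Clearly $\m^1_\cR\subset\m^1\subset\Var$. None of these conditions is affected by changing finitely many values of $m$.

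The UMD property enters through Bourgain's theorem \cite{Bo86}: \emph{if $X$ is a UMD space, $1<p<\infty$, and $\eta\in\m^1$ is scalar, then}
\begin{equation}\label{bourgain}
\|\eta(\Delta)\|_{\cL(L^p(X))}\le C_{p,X}[\eta]_1 .
\end{equation}
In particular, the Riesz projection $R=\one_{[0,\infty)}(\Delta)$ is bounded on $L^p(X)$.

\subsection{Kernel estimates}
For a finitely supported symbol $n$ put $\check n=\frac1{2\pi}\sum_ke_k\otimes n(k)$, so that $n(\Delta)f=\check n\ast f$. The following estimates are standard, and the constants in them depend only on $\psi$.

\begin{lemma}\label{kernel}
Let $[m]_2\le1$, and let $K_N$ be the kernel of $\psi(2^{-N}\Delta)m(\Delta)$.
\begin{itemize}
\item[(i)] The kernels of $(\chi_jm)(\Delta)$ and $\psi(2^{-j}\Delta)$ have norm $\lesssim\kappa_{2^{-j}}(t)$ at each $t$.
\item[(ii)] $\|K_N(t+h)-K_N(t)\|\lesssim|h|^{1/2}|t|^{-3/2}$ whenever $0<|h|\le|t|/2$.
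\end{itemize}
\end{lemma}

\begin{proof}
Suppose that $n$ is supported in $|k|\le2^{j+2}$, with $\|n\|\lesssim1$ and $\|\delta^2n\|\lesssim4^{-j}$. The kernel of $\delta^2n$ is $(e^{-it}-1)^2\check n(t)$. Therefore
\begin{equation}\label{block}
\|\check n(t)\|\lesssim\min(2^j,2^{-j}|t|^{-2})\lesssim2^j(1+2^j|t|)^{-2}\le\kappa_{2^{-j}}(t).
\end{equation}
This applies to $\psi(2^{-j}\cdot)$ and, by \eqref{cutoff} and Leibniz' rule, to $\chi_jm$, which gives (i). It also applies to $\psi_jm$ and to $2^{-j}k\psi_j(k)m(k)$. So the kernel $k_j$ of $\psi_jm$ and the function $2^{-j}k_j'$ both obey \eqref{block}. For $|h|\le|t|/2$ we get
\[
\|k_j(t+h)-k_j(t)\|\lesssim\min(1,2^j|h|)\frac{2^j}{(1+2^j|t|)^2}\le|h|^{1/2}\frac{2^{3j/2}}{(1+2^j|t|)^2}.
\]
Summing over $j\le N$ gives (ii).
\end{proof}

\section{The extrapolation theorem}\label{sec key}

\begin{theorem}\label{extra}
Let $X,Y$ be arbitrary Banach spaces and $1\le p\le\infty$. Suppose that $[m]_2\le1$ and that $m(\Delta):L^p(X)\to L^p(Y)$ has norm at most $1$. Then
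\begin{equation}\label{bilinear}
\Big|\int_\T\langle m(\Delta)f,g\rangle\Big|\lesssim\int_\T M^2f\,M^2g\qquad(f\in\cP(X),\ g\in L^\infty(Y^*)).
\end{equation}
Consequently, for every admissible $\Phi$,
\begin{equation}\label{phi}
\|m(\Delta)f\|_{\Phi(Y)}\le C_\Phi\|f\|_{\Phi(X)}\qquad(f\in\cP(X)),
\end{equation}
where $C_\Phi$ does not depend on $m$, $X$ or $Y$.
\end{theorem}

\begin{proof}
Choose $N$ so large that $m(\Delta)f=K\ast f$, where $K=K_N$, and put
\[
\Lambda(u,v)=\int_\T\int_\T\langle K(t-\tau)u(\tau),v(t)\rangle\ud\tau\ud t.
\]
By Lemma \ref{kernel}(i) and Young's inequality, $\psi(2^{-N}\Delta)$ is bounded on $L^p(Y)$ uniformly in $N$. Hence $|\Lambda(u,v)|\lesssim\|u\|_p\|v\|_{p'}$.

\emph{A pair of atoms.} Let $u$ be an $X$-valued atom on $I$, let $v$ be a $Y^*$-valued atom on $J$, and let $\ell=\min(|I|,|J|)$. We claim that
\begin{equation}\label{pair}
|\Lambda(u,v)|\lesssim\int_J\int_I\kappa_\ell(t-\tau)\ud\tau\ud t.
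\end{equation}
Suppose first that $\ell=|J|$. Let $t_0$ be the centre of $J$, and let $J^*$ be the concentric arc of length $\min(3\ell,2\pi)$.

The $L^p$ bound gives $|\Lambda(u\one_{J^*},v)|\lesssim\ell$. This term vanishes unless $I$ meets $J^*$. If it does, then $I$ contains an arc of length $\ell$ whose points are within $3\ell$ of every point of $J$. The right-hand side of \eqref{pair} is then at least $\ell/8$.

It remains to consider $u\one_{\T\setminus J^*}$, so we may assume that $J^*\ne\T$. Then $\int v=0$, and we may replace $K(t-\tau)$ by $K(t-\tau)-K(t_0-\tau)$. For $t\in J$ and $\tau\notin J^*$ we have $2|t-t_0|\le\ell\le|t-\tau|$. By Lemma \ref{kernel}(ii), this difference has norm
\[
\lesssim\ell^{1/2}|t-\tau|^{-3/2}\lesssim\kappa_\ell(t-\tau).
\]
This proves \eqref{pair} when $\ell=|J|$. When $\ell=|I|$, argue in the same way: split $v$ along $I^*$, use $\int u=0$, and subtract $K(t-\tau_0)$, where $\tau_0$ is the centre of $I$.

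\emph{Summation.} By Lemma \ref{atoms}, $f=\sum_i\alpha_iu_i$ and $g=\sum_j\beta_jv_j$, with
\[
F:=\sum_i\alpha_i\one_{I_i}\le6Mf,\qquad G:=\sum_j\beta_j\one_{J_j}\le6Mg.
\]
Both series converge absolutely in $L^1$ and $K$ is bounded, so $\Lambda(f,g)=\sum_{i,j}\alpha_i\beta_j\Lambda(u_i,v_j)$. By \eqref{pair} and \eqref{kappa}, the pairs with $|J_j|\le|I_i|$ contribute at most a constant times
\[
\sum_j\beta_j\int_{J_j}\kappa_{|J_j|}\ast F\lesssim\int_\T G\,MF .
\]
Likewise, the other pairs contribute at most a constant times $\int F\,MG$. Since $Mf\le M^2f$ and $Mg\le M^2g$, we obtain \eqref{bilinear}.

Finally, let $0\le h\in L^\infty$. As $m(\Delta)f$ is continuous, there are step functions $y^*$ with values in the unit ball of $Y^*$ such that $\langle m(\Delta)f,y^*\rangle$ approximates $|m(\Delta)f|_Y$ uniformly. Taking $g=hy^*$ gives
\[
\int_\T|m(\Delta)f|_Y\,h\lesssim\|M^2f\|_\Phi\|M^2h\|_{\Phi'}\lesssim\|f\|_{\Phi(X)}\|h\|_{\Phi'}.
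\]
Now \eqref{phi} follows from \eqref{LL}.
\end{proof}

\section{The boundedness results for periodic Fourier multipliers}\label{sec bdd}

Throughout this section $T_j=(\chi_jm)(\Delta)$, and $\diag(T_j)$ is the diagonal operator with entries $T_0,\dots,T_N$. All constants are independent of $N$.

\subsection{Multipliers on generalized Besov and Triebel--Lizorkin spaces}
One averaging argument serves both of the conditions that involve the UMD property.

\begin{lemma}\label{diag}
Let $X$ be a UMD space and let $\Phi$ be admissible. Suppose that either
\begin{itemize}
\item[(a)] $m\in\Var$ and $W=\ell^r_N$ with $1<r<\infty$, or
\item[(b)] $m\in\m^1_\cR$ and $W=\Rad_N$.
\end{itemize}
Then $\|\diag(T_j)f\|_{\Phi(W(Y))}\lesssim\|f\|_{\Phi(W(X))}$ for $f\in\cP(W(X))$.
\end{lemma}

\begin{proof}
By \eqref{bourgain} and Fubini's theorem, $R$ is bounded on $L^r(\ell^r_N(X))$ and on $L^2(\Rad_N(X))$, uniformly in $N$. Its symbol is in $\m^2$. So Theorem \ref{extra} bounds $R$ on polynomials in the norm of $\Phi(W(X))$.

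Since $\one_{[\nu,\infty)}(\Delta)=e_\nu Re_{-\nu}$, summation by parts gives $T_j=\sum_\nu d_{j,\nu}\,e_\nu Re_{-\nu}$, where
\[
d_{j,\nu}=\delta(\chi_jm)(\nu-1)=\chi_j(\nu)\,\delta m(\nu-1)+\delta\chi_j(\nu-1)\,m(\nu-1).
\]
By \eqref{cutoff}, $\sum_\nu\|d_{j,\nu}\|\lesssim1$ in case (a), and $\{2^jd_{j,\nu}\}_{j,\nu}$ is $\cR$-bounded in case (b). Hence $d_{j,\nu}=\theta_{j,\nu}S_{j,\nu}$, where $(\theta_{j,\nu})_\nu$ is a finitely supported probability vector and $\{S_{j,\nu}\}_{j,\nu}$ is bounded, respectively $\cR$-bounded. Indeed, take $\theta_{j,\nu}$ proportional to $\|d_{j,\nu}\|$ in case (a), and uniform on $|\nu|\le2^{j+3}$ in case (b).

Thus $\diag(T_j)$ is the convex combination, with weights $\prod_j\theta_{j,\nu_j}$, of the operators
\[
\diag(S_{j,\nu_j}e_{\nu_j})\circ R\circ\diag(e_{-\nu_j}).
\]
The two outer factors act pointwise in $t$, with uniformly bounded norms. In case (b) this uses the contraction principle.
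\end{proof}

\begin{theorem}\label{besov}
Let $X,Y$ be Banach spaces and $m:\ZZ\to\cL(X,Y)$.
\begin{itemize}
\item[(i)] If $m\in\m^2$, then $m$ is an $\E$-multiplier for every $\E\in\cS_1$.
\item[(ii)] If $X$ is a UMD space and $m\in\Var$, then $m$ is an $\E$-multiplier for every $\E\in\cS_2$.
\end{itemize}
\end{theorem}

\begin{proof}
For $f\in\cD'(X)$, each $\psi_j(\Delta)f$ is a polynomial, and $\psi_j(\Delta)m(\Delta)f=T_j\psi_j(\Delta)f$. For Besov spaces it therefore suffices to bound the $T_j$ uniformly on polynomials, in the norm of the underlying function space. For $F^{s,q}_\Phi$ it suffices to bound $\diag(T_j)$ on polynomials from $\Phi(\ell^q_N(X))$ to $\Phi(\ell^q_N(Y))$; the Fatou property then lets $N\to\infty$.

(i) Lemma \ref{kernel}(i) and \eqref{kappa} give $|T_jf|_Y\lesssim Mf$, which settles the Besov case. They also show that the $T_j$ have kernels bounded in $L^1$. So $\diag(T_j)$ is bounded from $L^q(\ell^q_N(X))=\ell^q_N(L^q(X))$ to $L^q(\ell^q_N(Y))$. Its symbol satisfies $[\diag(\chi_jm)]_2=\max_{j\le N}[\chi_jm]_2\lesssim[m]_2$. Apply Theorem \ref{extra} with $p=q$.

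(ii) Apply Lemma \ref{diag}(a). For the Besov case, apply it to vectors with a single nonzero entry.
\end{proof}

\subsection{Multipliers on general Banach function spaces}

\begin{theorem}\label{function}
Let $X,Y$ be Banach spaces and $m:\ZZ\to\cL(X,Y)$.
\begin{itemize}
\item[(i)] If $m\in\m^2$ is an $L^p$-multiplier for some $p\in[1,\infty]$, then it is an $\E$-multiplier for every $\E\in\cS_0\cup\cS_1$.
\item[(ii)] If $X,Y$ are UMD spaces and $m\in\m^1_\cR$, then $m$ is an $\E$-multiplier for every $\E\in\cS_0\cup\cS_2$.
\end{itemize}
\end{theorem}

\begin{proof}
By Theorem \ref{besov} and Lemma \ref{limit}, we need only bound $m(\Delta)$ on polynomials in the norm of an admissible $\Phi$. In case (i) this is Theorem \ref{extra}.

In case (ii), let $f\in\cP(X)$. For large $N$ we have $m(\Delta)f=V\diag(T_j)\,Uf$, where
\[
Uf=(\psi_j(\Delta)f)_{j\le N},\qquad V(g_j)_{j\le N}=\sum_{j\le N}\chi_j(\Delta)g_j .
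\]
Regard $U$ and $V$ as multipliers with symbols in $\cL(X,\Rad_N(X))$ and $\cL(\Rad_N(Y),Y)$. The coordinate embeddings and projections of $\Rad_N$ are contractions. By \eqref{cutoff}, only boundedly many $j$ contribute at each $k$. So both symbols have $[\,\cdot\,]_2\lesssim1$, and so do the scalar symbols $\psi_\varepsilon=\sum_{j\le N}\varepsilon_j\psi_j$ and $\chi_\varepsilon=\sum_{j\le N}\varepsilon_j\chi_j$. Moreover,
\[
\|Uf\|^2_{L^2(\Rad_N(X))}=\Avg\|\psi_\varepsilon(\Delta)f\|_{L^2(X)}^2,\qquad Vg=\Avg\Big(\chi_\varepsilon(\Delta)\sum_{j\le N}\varepsilon_jg_j\Big).
\]
By \eqref{bourgain}, $U$ and $V$ are therefore bounded on $L^2$. Theorem \ref{extra} bounds them in the norm of $\Phi$, and Lemma \ref{diag}(b) bounds the middle factor.
\end{proof}

\section{Applications}\label{sec app}

We use the setting of \cite[Section 6]{KS23}. Let $A,B,P$ be closed operators on $X$, whose domains $D_A,D_B,D_P$ carry the graph norms. Let $Z\hookrightarrow X$ and $c\in\cD'(\cL(Z,X))$, and put $c\ast u=\hat c(\Delta)u$. Consider
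\begin{equation}\label{aee}
\partial P\partial u+B\partial u+Au+c\ast u=f\qquad\text{in }\cD'(X).\tag{AEE}
\end{equation}
A \emph{distributional solution} is a $u\in\cD'(D_A)\cap\cD'(Z)$ with $\partial u\in\cD'(D_B)\cap\cD'(D_P)$ that satisfies \eqref{aee}. It is \emph{strong} if $u(t)\in D_A$ and $u'(t)\in D_B\cap D_P$ a.e., with $u,Pu'\in W^{1,1}(X)$ and $Au,Bu',c\ast u\in L^1(X)$. From now on $Y=D_A\cap D_B\cap D_P\cap Z$, normed by the maximum of the four norms.

The problem has \emph{$\E$-maximal regularity} if each $f\in\E(X)$ has a unique distributional solution with
\begin{equation}\label{mr}
u-\hat u(0)\in\E(Y),\qquad\partial P\partial u,\ B\partial u,\ Au,\ c\ast u\in\E(X).
\end{equation}
If $\E(X)\subset L^1(X)$, the problem is called \emph{$\E$-well-posed} when each $f\in\E(X)$ has a unique strong solution with
\begin{equation}\label{wp}
u,\ u',\ Pu',\ (Pu')',\ Bu',\ Au,\ c\ast u\in\E(X).
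\end{equation}
The inclusion $\E(X)\subset L^1(X)$ is necessary for such solutions to exist.

Put
\[
b(k)=-k^2P+ikB+A+\hat c(k),
\]
with domain $Y$ for $k\ne0$ and $D_A\cap Z$ for $k=0$. When all $b(k)$ are bijective, let $a(k)=b(k)^{-1}\in\cL(X,Y)$ for $k\ne0$, and $a(0)=0$. We abbreviate the sequence $(kBa(k))_k$ to $kBa$, and similarly for others.

For $d:\ZZ\to\cL(Y,W)$, we write $d\in\m^\gamma(a)$ if the sequences $k^l\delta^ld(k)\,a(k+l)$, $0\le l\le\gamma$, are bounded, and $d\in\m^\gamma_\cR(a)$ if they are $\cR$-bounded. We write $d\in\Var(a)$ if $da$ is bounded and $\sup_j\sum_{2^j\le|k|<2^{j+1}}\|\delta d(k)\,a(k+1)\|<\infty$. The next lemma treats at once all the symbols of \cite[Theorem 6.2]{KS23}, in the orders that we need.

\begin{lemma}\label{quotient}
Let $\m\in\{\m^2,\Var,\m^1_\cR\}$, and read ``bounded'' as ``$\cR$-bounded'' in the last case. Suppose that all $b(k)$ are bijective, that $kBa$ and $k^2Pa$ are bounded, and that $\hat c\in\m(a)$. Let $d=\hat c$, or let $d(k)=k^nQ$ with $n\ge0$, $Q\in\cL(Y,W)$ and $da$ bounded. Then $da\in\m$.
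\end{lemma}

\begin{proof}
We may ignore $|k|\le2$. If $d(k)=k^nQ$, then $k^l\delta^ld(k)\,a(k+l)$ is a bounded scalar sequence times $(da)(k+l)$. So $d\in\m(a)$; for $\Var$, note that $\m^1(a)\subset\Var(a)$. This applies to $kB$ and $k^2P$. It also applies to $A$, because
\begin{equation}\label{Aa}
Aa=I+k^2Pa-ikBa-\hat ca\qquad(k\ne0).
\end{equation}
Hence $b\in\m(a)$. Put $m=da$. Leibniz' rule, applied to $mb=d$, gives
\begin{align*}
\delta m(k)&=\big[\delta d(k)-m(k)\,\delta b(k)\big]a(k+1),\\
\delta^2m(k)&=\big[\delta^2d(k)-2\,\delta m(k)\,\delta b(k+1)-m(k)\,\delta^2b(k)\big]a(k+2).
\end{align*}
As $m$ is bounded and $b,d\in\m(a)$, the first identity gives the first order condition in each of the three cases. The second then gives $\m^2$.
\end{proof}

We can now prove the main theorem.

\begin{theorem}\label{main}
Let $X,Z,A,B,P,c$ be as above.

\emph{(a)} Suppose that all $b(k)$ are bijective, that $a$ is bounded in $\cL(X,Z)$, and that $kBa$ and $k^2Pa$ are bounded in $\cL(X)$.
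\begin{itemize}
\item[(a1)] If $\hat c\in\m^2(a)$, then \eqref{aee} has $\E$-maximal regularity for all $\E\in\cS_1$.
\item[(a2)] If $X$ is a UMD space and $\hat c\in\Var(a)$, then \eqref{aee} has $\E$-maximal regularity for all $\E\in\cS_2$.
\end{itemize}
In both cases, if $ka$ is also bounded in $\cL(X)$, then \eqref{aee} is $\E$-well-posed for each of these $\E$ with $\E(X)\subset L^1(X)$.

\emph{(b)} Suppose that $X$ is a UMD space, that all $b(k)$ are bijective, that the three sequences in \emph{(a)} are $\cR$-bounded, and that $\hat c\in\m^1_\cR(a)$. Then \eqref{aee} has $\E$-maximal regularity for all $\E\in\cS_0\cup\cS_2$. If $ka$ is also $\cR$-bounded in $\cL(X)$, then \eqref{aee} is $\E$-well-posed for each of these $\E$ with $\E(X)\subset L^1(X)$. This includes all $\E\in\cS_0$, and all $\E\in\cS_2$ with $s>0$.

\emph{(c)} Suppose that, for some $p\in(1,\infty)$, \eqref{aee} has $L^p$-maximal regularity (respectively, is $L^p$-well-posed). Then all $b(k)$ are bijective. If $\hat c\in\m^2(a)$, then \eqref{aee} has $\E$-maximal regularity for all $\E\in\cS_0\cup\cS_1$ (respectively, is $\E$-well-posed for each of these $\E$ with $\E(X)\subset L^1(X)$).
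\end{theorem}

\begin{proof}
\emph{Step 1: reduction to multipliers.} A distributional solution is a $u$ whose Fourier coefficients lie in the domains of the $b(k)$, grow polynomially in $Y$ for $k\ne0$, and satisfy $b(k)\hat u(k)=\hat f(k)$. Suppose that all $b(k)$ are bijective and that $a$ grows polynomially in $\cL(X,Y)$. Then
\[
u=a(\Delta)f+b(0)^{-1}\hat f(0)
\]
is the only distributional solution. Let $I_Y$ be the identity of $Y$ and $\iota:Y\to X$ the inclusion. Up to additive constants, the terms in \eqref{mr} and \eqref{wp} are the distributions $(da)(\Delta)f$, where $d$ runs through the respective list
\begin{align}
&I_Y,\ -k^2P,\ ikB,\ A,\ \hat c;\label{list1}\\
&\iota,\ ik\iota,\ ikP,\ -k^2P,\ ikB,\ A,\ \hat c.\label{list2}
\end{align}
For \eqref{wp} we use that the pointwise and distributional actions of a closed operator $Q$ agree. Indeed, let $v,w\in L^1(X)$. The graph of $Q$ is a closed subspace, so by Fej\'er's theorem $(v,w)$ takes its values in it a.e.\ if and only if all its Fourier coefficients lie in it.

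Constants belong to every $\E(X)$. Hence $\E$-maximal regularity means exactly that $(da)(\Delta)$ preserves the class $\E$ for all $d$ in \eqref{list1}. If $\E(X)\subset L^1(X)$, then $\E$-well-posedness means the same for \eqref{list2}.

\emph{Step 2: proof of \emph{(a)} and \emph{(b)}.} In (b), read ``bounded'' as ``$\cR$-bounded''. The sequence $\hat ca$ is bounded by the hypothesis on $\hat c$, and so is $Aa$ by \eqref{Aa}. So are $Ba$, $Pa$ and $kPa$. Since $a$ is bounded in $\cL(X,Z)$, it is bounded in $\cL(X,Y)$. Thus $da$ is bounded for all $d$ in \eqref{list1}, and also for all $d$ in \eqref{list2} if $ka$ is bounded.

By Lemma \ref{quotient}, these symbols belong to $\m^2$ in (a1), to $\Var$ in (a2), and to $\m^1_\cR$ in (b). Apply Theorem \ref{besov}(i), Theorem \ref{besov}(ii) and Theorem \ref{function}(ii), respectively. In the last case $Y$ is a UMD space, since $b(1):Y\to X$ is an isomorphism. Step 1 now gives the conclusions. Finally, if $s>0$ and $f\in\E(X)$, then $\sum_j\|\psi_j(\Delta)f\|_1<\infty$, so $\E(X)\subset L^1(X)$.

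\emph{Step 3: proof of \emph{(c)}.} Solving \eqref{aee} for $f=e_k\otimes x$ shows that $b(k)$ is onto. If $b(k)y=0$, then $e_k\otimes y$ is a solution for $f=0$ with all the required regularity, so $y=0$.

Next, $a$ grows polynomially in $\cL(X,Y)$. Otherwise there are distinct $k_n$ with $|k_n|\ge2$, and unit vectors $x_n$, such that $|a(k_n)x_n|_Y\ge|k_n|^{2n}$. The smooth function $f=\sum_n|k_n|^{-n}e_{k_n}\otimes x_n$ would then have no distributional solution.

By Step 1 and the closed graph theorem, $da$ is an $L^p$-multiplier for every $d$ in the relevant list. Testing on $e_k\otimes x$ shows that $da$ is bounded. Both lists contain $ikB$ and $-k^2P$, so Lemma \ref{quotient} gives $da\in\m^2$. Theorem \ref{function}(i) and Step 1 finish the proof.
\end{proof}

\begin{remark}\label{example}
Theorem \ref{main} contains \cite[Theorem 6.5]{KS23}, whose part (c) assumes the stronger condition $\hat c\in\m^3(a)$. The two alternatives in (c) have to be read separately, because well-posedness does not imply maximal regularity for general $Z$.

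For example, let $X=\ell^2$, $C=\diag(1,2,3,\dots)$, $Z=D_C$, $A=P=0$, $B=I$ and $\hat c(k)=(1+k^2)^{-1}C$. Then $ka$ and $\hat ca$ are bounded, $\hat c\in\m^\gamma(a)$ for every $\gamma$, and $\|Ca(k)\|=1+k^2$ for $k\ne0$. By Plancherel's theorem, \eqref{aee} is $L^2$-well-posed but does not have $L^2$-maximal regularity.
\end{remark}

\section{Characterizations by resolvent bounds}\label{sec char}

Nothing above depends on this section. The characterizations in \cite[Theorems 6.7, 6.9 and 6.12]{KS23} also list the spaces $B^{s,q}_\Psi$ under a first order condition, with no hypothesis on $\Psi'$. We cover these first.

\begin{proposition}\label{first}
Let $X$ be a UMD space, $\Psi\in\cL_M$, and let $m:\ZZ\to\cL(X,W)$ belong to $\m^1$. Then $m$ is a $B^{s,q}_\Psi$-multiplier for all $s\in\R$ and $q\in[1,\infty]$.
\end{proposition}

\begin{proof}
Two known facts hold for all $\rho>1$ close to $1$. First, $\|\hat g\|_{\ell^{\rho'}(X)}\lesssim\|g\|_{L^\rho(X)}$, by \cite{Bo82}. Second, $M_\rho f=M(|f|_X^\rho)^{1/\rho}$ is bounded on $\Psi$; compare \cite{LePe07}. Indeed, the function $w$ in the proof of Lemma \ref{limit}, formed in $\Psi$, satisfies $Mw\le Cw$ and $\|w\|_\Psi\le2\|f\|_{\Psi(X)}$. The reverse H\"older inequality \cite[Chapter V]{St93} then gives $M_\rho f\le M_\rho w\lesssim w$, with $\rho$ depending only on $C$.

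As in Theorem \ref{besov}, it now suffices to show $|T_jf|_W\lesssim M_\rho f$ for polynomials $f$. By translation we may work at $t=0$. Write $f=f\one_{\{|t|<2^{-j}\}}+(e_1-1)g$. The kernel of $T_j$ is $O(2^j)$, so the first part contributes $\lesssim Mf(0)$. The second contributes
\[
\Big|\sum_k\delta(\chi_jm)(k)\,\hat g(k)\Big|_W\lesssim2^{-j/\rho'}\|g\|_{L^\rho(X)}\lesssim M_\rho f(0),
\]
because $\int_{|t|\ge2^{-j}}|f|_X^\rho|t|^{-\rho}\ud t\lesssim2^{j(\rho-1)}M_\rho f(0)^\rho$.
\end{proof}

\begin{corollary}\label{char}
Let $\m=\m^2$, or let $\m=\m^1_\cR$ and $X$ be a UMD space. Assume one of the following.
\begin{itemize}
\item[(MR)] $\hat c\in\m$ as an $\cL(Z,X)$-valued sequence. Let $\mathsf P(\E)$ mean $\E$-maximal regularity, and put $\tilde a=a$.
\item[(WP)] $Z=X$ and $\hat c(k)/k$ (with any value at $0$) belongs to $\m$. Let $\mathsf P(\E)$ mean $\E$-well-posedness, consider only spaces with $\E(X)\subset L^1(X)$, and put $\tilde a=ka$.
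\end{itemize}
Then the following are equivalent, the parentheses referring to $\m=\m^1_\cR$.
\begin{itemize}
\item[(i)] $\mathsf P(\E)$ holds for all $\E\in\cS_1$ (for all $\E\in\cS_0\cup\cS_2$ and all Besov spaces in $\cS_1$).
\item[(ii)] $\mathsf P(\E)$ holds for some $\E=B^{s,q}_{L^p}$ (for some $\E=L^p$) with $1<p<\infty$.
\item[(iii)] All $b(k)$ are bijective, and $\tilde a$ in $\cL(X,Z)$ and $kBa$, $k^2Pa$ in $\cL(X)$ are bounded ($\cR$-bounded).
\end{itemize}
\end{corollary}

\begin{proof}
Clearly (i) implies (ii). Under (ii), Step 3 above applies equally to the Banach space $B^{s,q}_{L^p}(X)$. It shows that the $b(k)$ are bijective and that the three sequences are bounded multipliers. Since $L^p$-multipliers have $\cR$-bounded range \cite{ArBu02}, (iii) follows.

Under (iii) we have $\hat c\in\m(a)$. This is immediate in case (MR). In case (WP), Leibniz' rule shows that $k^{l-1}\delta^l\hat c(k)$ is ($\cR$-)bounded for the relevant $l$, and so is $ka(k+l)$. Theorem \ref{main} now gives (i), except for the additional Besov spaces when $\m=\m^1_\cR$. For these, use Proposition \ref{first} in Step 2.
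\end{proof}

The one case of those characterizations not included here is the well-posedness half of \cite[Theorem 6.12]{KS23} for $Z\ne X$. The sufficiency of its resolvent bounds follows in the same way. Their necessity fails as stated, by the example in Remark \ref{example}.

\end{document}
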